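\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[a4paper,hmargin=29mm,top=25mm,bottom=26mm]{geometry}
\usepackage{hyperref}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\K}{\mathcal K}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\Cu}{\operatorname{Cu}}\newcommand{\Her}{\operatorname{Her}}
\newcommand{\Id}{\operatorname{Id}}\newcommand{\spec}{\operatorname{sp}}
\newcommand{\diag}{\operatorname{diag}}\newcommand{\Hom}{\operatorname{Hom}}

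\begin{document}
\title[Finite comparison and weak pure infiniteness]{Finite comparison in weakly purely infinite $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $C^*$-algebra is weakly purely infinite if and only if it is
traceless and has $m$-comparison for some finite $m$. Exactness and
separability are not assumed. The proof rests on a property of all Cuntz
semigroups: two long sums whose terms dominate a given element at a fixed
multiplicity have a common lower bound that is almost full for that element.
We deduce a spectral criterion for proper infiniteness, and show that a weakly
purely infinite $C^*$-algebra with an abundance of soft elements is purely
infinite. The question of Kirchberg and R{\o}rdam, whether one can always take
$m=0$, remains open.
\end{abstract}

\maketitle

\section{Introduction}

Pure infiniteness expresses that every positive element of a \(C^*\)-algebra
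contains two copies of itself. The notion goes back to Cuntz \cite{Cun81} in the
simple case, and Kirchberg and R{\o}rdam \cite{KR00,KR02} extended it in three
ways to algebras with arbitrary ideal structure. The weakest of these, weak pure
infiniteness, only requires \(a^{\oplus n}\) to be properly infinite for a fixed
\(n\) and all positive \(a\). It holds precisely when an ultrapower of the algebra
is traceless \cite[Theorem~4.8]{KR02}. Whether the three notions coincide is
\cite[Question~9.5]{KR02}; see also \cite[Problem~LXXII]{STW}.

Kirchberg and R{\o}rdam answered this question for simple algebras, for algebras of
real rank zero and for approximately divisible algebras. They also showed that the
Global Glimm Property upgrades weak pure infiniteness to pure infiniteness
\cite[Proposition~4.15]{KR02}. Elliott and Rouzbehani obtained the same upgrade in
topological dimension zero \cite{ER}. A recent preprint of OpenAI \cite{OAI} proves
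that every purely infinite \(C^*\)-algebra is strongly purely infinite, and that every
\emph{exact} weakly purely infinite \(C^*\)-algebra is purely infinite. What is left
is the passage from weak pure infiniteness to pure infiniteness without exactness.

This remaining problem concerns the order of the Cuntz semigroup. An algebra is purely
infinite exactly when it is traceless and has \(0\)-comparison, the first of the
comparison properties of Ortega, Perera and R{\o}rdam \cite{OPR}. In the traceless case,
\(m\)-comparison says that an element is dominated by the sum of any \(m+1\) elements,
each generating an ideal that contains it. Weak pure infiniteness readily gives such
an inequality when the summands are all equal. For unrelated summands, Euler classes
show that estimates on the individual summands do not combine
(Example~\ref{ex:euler}). Our main result is that weak pure infiniteness nevertheless
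lies at a finite level of this hierarchy, with no further hypothesis on the algebra.

\begin{mainthm}\label{thm:A}
A \(C^*\)-algebra is weakly purely infinite if and only if it is traceless and has
\(m\)-comparison for some \(m\ge0\). More precisely, for each \(n\ge1\) there is an integer
\(M(n)\) such that, whenever \(A\) has property \textup{pi-}\(n\) and
\(x,y_1,\ldots,y_{M(n)}\in\Cu(A)\),
\[
 x\le\infty y_i\quad(1\le i\le M(n))
 \qquad\Longrightarrow\qquad
 x\le y_1+\cdots+y_{M(n)}.
\]
\end{mainthm}

We emphasize that Theorem~\ref{thm:A} falls short of answering the question of
Kirchberg and R{\o}rdam, which amounts to taking \(M(n)=1\). Our bound has the form
\(n^{O(\log n)}\).

The main step is to find common lower bounds in the Cuntz semigroup. Two full elements
need not have a full common lower bound. This is the failure of ideal-filteredness, one of
the obstructions to the Global Glimm Property isolated by Thiel and Vilalta \cite{TV23}.
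We show that this obstruction disappears for sums, once the number of terms is large
compared with the multiplicities involved.

\begin{mainthm}\label{thm:B}
Let \(A\) be any \(C^*\)-algebra, let \(n\ge1\) and let \(q\ge16n^4\). Suppose that
\(x'\ll x\) in \(\Cu(A)\), and that \(x\le ny_i\) and \(x\le nz_i\) for \(i=1,\ldots,q\).
Then there is \(w\in\Cu(A)\) with
\[
 w\le y_1+\cdots+y_q,\qquad w\le z_1+\cdots+z_q,\qquad x'\le\infty w.
\]
\end{mainthm}

The element \(w\) comes from an explicit \(q\times q\) matrix indexed by a finite field.
If this matrix vanished in a quotient, it would give too many orthogonality relations
there, and a character sum estimate rules these out. The estimate is an operator-valued
form of Lindsey's lemma on Hadamard matrices, as used by Chor and Goldreich \cite{CG}.
The same kind of bound underlies the analysis of the \(\mathrm{CHSH}_q\) game by Bavarian
and Shor \cite{BS}. It does not depend on the operator space spanned by the entries, which
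is why exactness plays no role.

Since the number of summands in Theorem~\ref{thm:A} is bounded, proper infiniteness can be
detected by counting spectral values in irreducible representations.

\begin{mainthm}\label{thm:C}
Let \(A\) have property \textup{pi-}\(n\), and let \(a\in A_+\). The following are equivalent.

{\rm (i)} The element \(a\) is properly infinite.

{\rm (ii)} For every \(\varepsilon>0\), there is \(h\in\Her(a)_+\) such that \(\pi(h)\) has at
least \(M(n)\) nonzero spectral values for every irreducible representation \(\pi\) with
\(\|\pi(a)\|\ge\varepsilon\).

{\rm (iii)} For every \(\varepsilon>0\), there are \(M(n)\) pairwise orthogonal elements of
\(\Her(a)_+\), each generating an ideal that contains \((a-\varepsilon)_+\).
\end{mainthm}

Thiel and Vilalta \cite{TV24} introduced the condition of having an abundance of soft
elements, and showed that it follows from the Global Glimm Property. Our last result gives
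the converse for weakly purely infinite algebras.

\begin{mainthm}\label{thm:D}
For a weakly purely infinite \(C^*\)-algebra, pure infiniteness, the Global Glimm Property
and an abundance of soft elements are equivalent.
\end{mainthm}

Section~2 recalls the definitions and the facts about Cuntz comparison that we use.
Section~\ref{sec:lower} contains the character sum estimate and the proof of
Theorem~\ref{thm:B}. In Section~\ref{sec:comparison}, we iterate that result to obtain
Theorem~\ref{thm:A}. In Section~\ref{sec:spectral}, we turn spectral values into
orthogonal elements and prove Theorems~\ref{thm:C} and~\ref{thm:D}.

\section{Preliminaries}

Ideals are closed and two-sided. For \(a\in A_+\), put \(\Her(a)=\overline{aAa}\), and let
\(\Id(a)\) be the ideal generated by \(a\). We write \(\K\) for the compact operators on
\(\ell^2\), and regard each \(M_k(A)\) as a corner of \(A\otimes\K\).

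\begin{definition}[{\cite{CEI,APT}}]
For \(a,b\in(A\otimes\K)_+\), write \(a\precsim b\) if \(a\) is a norm limit of elements
\(r^*br\) with \(r\in A\otimes\K\). The \emph{Cuntz semigroup} \(\Cu(A)\) is the set of classes
\([a]\) for the associated equivalence relation, ordered by \(\precsim\) and with addition
\([a]+[b]=[a\oplus b]\). Increasing sequences in \(\Cu(A)\) have suprema, and we put
\(\infty y=\sup_k ky\). The relation \(x'\ll x\) means that every increasing sequence whose
supremum dominates \(x\) has a term that dominates \(x'\).
\end{definition}

\begin{remark}\label{rem:facts}
We use the following standard facts; see \cite[Section~2]{KR00}, \cite[Section~2]{KR02}
and \cite{APT}.

(1) We have \([(a-\varepsilon)_+]\ll[a]\) for \(\varepsilon>0\), and
\([a]=\sup_{\varepsilon>0}[(a-\varepsilon)_+]\). If \(x'\ll x\), then \(x'\ll x''\ll x\) for
some \(x''\). Every element of \(\Cu(A)\) is the supremum of an increasing sequence of classes
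of positive matrices over \(A\).

(2) We have \([z^*z]=[zz^*]\) and \([a+b]\le[a]+[b]\), with equality in the latter if \(ab=0\).
If \(b\in\Her(a)_+\), or if \(0\le b\le Ca\) for a constant \(C\), then \([b]\le[a]\).

(3) If \(a\in M_k(A)_+\), \(b\in M_l(A)_+\) and \(a\precsim b\), then for every
\(\varepsilon>0\) there is \(r\in M_{l,k}(A)\) with \(r^*br=(a-\varepsilon)_+\).

(4) We have \([a]\le\infty[b]\) if and only if \(a\) lies in the ideal of \(A\otimes\K\)
generated by \(b\).
\end{remark}

\begin{definition}[{\cite{KR00,KR02}}]
A positive element \(a\) is \emph{properly infinite} if \(2[a]\le[a]\); we allow \(a=0\).
The algebra \(A\) has \emph{property} pi-\(n\) if \(a^{\oplus n}\) is properly infinite for every
\(a\in A_+\). Equivalently,
\begin{equation}\label{eq:pin}
 \infty[a]=n[a]\qquad(a\in A_+).
\end{equation}
It is \emph{weakly purely infinite} if it has property pi-\(n\) for some \(n\). It is
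\emph{purely infinite} if it has property pi-\(1\); see \cite[Theorem~4.16]{KR00}.
\end{definition}

\begin{definition}[{\cite[Definition~2.8]{OPR}}]
For \(x,y\in\Cu(A)\), write \(x<_sy\) if \((k+1)x\le ky\) for some \(k\ge1\). The algebra \(A\)
has \emph{\(m\)-comparison} if, for all \(x,y_0,\ldots,y_m\in\Cu(A)\),
\[
 x<_sy_i\quad(0\le i\le m)\qquad\Longrightarrow\qquad x\le y_0+\cdots+y_m.
\]
\end{definition}

\begin{definition}[{\cite{KR02,ERS}}]
A \emph{functional} on \(\Cu(A)\) is an additive map to \([0,\infty]\) which preserves zero,
the order and suprema of increasing sequences. Functionals correspond to lower semicontinuous
\(2\)-quasitraces \cite[Proposition~4.2]{ERS}. The algebra \(A\) is \emph{traceless} if every
functional takes only the values \(0\) and \(\infty\).
\end{definition}

The relation \(<_s\) is detected by functionals in the following sense.

\begin{proposition}[{\cite[Theorem~5.2.18]{APT}}]\label{prop:functionals}
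Let \(x,y\in\Cu(A)\). Suppose that \(x\le\infty y\), and that \(\lambda(x)<1\) for every
functional \(\lambda\) with \(\lambda(y)=1\). Then \(x'<_sy\) for every \(x'\ll x\).
\end{proposition}

\begin{definition}[{\cite{TV23,TV24}}]
The algebra \(A\) has the \emph{Global Glimm Property} if, for all \(a\in A_+\) and
\(\varepsilon>0\), there is \(r\in\Her(a)\) with \(r^2=0\) and
\((a-\varepsilon)_+\in\Id(r^*r)\). A positive element \(b\) is \emph{soft} if \(\Her(b)\) has no
nonzero unital quotient. The algebra \(A\) has an \emph{abundance of soft elements} if, for all
\(a\in A_+\) and \(\varepsilon>0\), there is a soft \(b\in\Her(a)_+\) with
\((a-\varepsilon)_+\in\Id(b)\).
\end{definition}

Finally, let \(\widehat A\) be the spectrum of \(A\). For \(b\in A\), the function
\(\pi\mapsto\|\pi(b)\|\) is lower semicontinuous on \(\widehat A\), and the set
\(\{\pi:\|\pi(b)\|\ge\varepsilon\}\) is compact for each \(\varepsilon>0\)
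\cite[Section~3.3]{Dix}. Compact spaces are not required to be Hausdorff.

\section{A common lower bound}\label{sec:lower}

Fix \(s\ge1\), and put
\[
 N=2^s,\qquad q=N^4,\qquad \Gamma=(\Z/2\Z)^s.
\]
Let \(\F\) be the field with \(q\) elements. Its additive group is \((\Z/2\Z)^{4s}\), so we may
choose a surjective additive map
\[
 (\sigma,\tau)\colon\F\longrightarrow\Gamma\times\Gamma.
\]
In this section, \(ij\) denotes the product of \(i,j\in\F\).

\begin{lemma}\label{lem:character}
Let \(B\) be a \(C^*\)-algebra, and let \(e,P_{i,\alpha},Q_{j,\beta}\in B_+\), for \(i,j\in\F\)
and \(\alpha,\beta\in\Gamma\), satisfy
\[
 \sum_{\alpha\in\Gamma}P_{i,\alpha}=e=\sum_{\beta\in\Gamma}Q_{j,\beta}
 \qquad(i,j\in\F).
\]
If \(P_{i,\sigma(ij)}Q_{j,\tau(ij)}=0\) for all \(i,j\in\F\), then \(e=0\).
\end{lemma}
\begin{proof}
For characters \(\chi,\psi\colon\Gamma\to\{\pm1\}\), set
\[
 \widehat P_i(\chi)=\sum_\alpha\chi(\alpha)P_{i,\alpha},\qquad
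 \widehat Q_j(\psi)=\sum_\beta\psi(\beta)Q_{j,\beta}.
\]
These elements lie between \(-e\) and \(e\), so their norms are at most \(\|e\|\). For the
trivial character they equal \(e\). Fourier inversion on \(\Gamma\) gives
\begin{equation}\label{eq:fourier}
 0=N^2\sum_{i,j}P_{i,\sigma(ij)}Q_{j,\tau(ij)}=\sum_{\chi,\psi}T(\chi,\psi),
\end{equation}
where
\[
 T(\chi,\psi)=\sum_{i,j}\chi(\sigma(ij))\,\psi(\tau(ij))\,
                 \widehat P_i(\chi)\widehat Q_j(\psi).
\]
If both characters are trivial, then \(T(\chi,\psi)=q^2e^2\).

Suppose that they are not both trivial. Since \((\sigma,\tau)\) is surjective,
\(\theta(t)=\chi(\sigma(t))\psi(\tau(t))\) is a nontrivial additive character of \(\F\). The
scalar matrix \(H=(\theta(ij))_{i,j\in\F}\) satisfies
\[
 (HH^*)_{i,i'}=\sum_{j\in\F}\theta\bigl((i-i')j\bigr)=q\,\delta_{i,i'},
\]
so \(\|H\|=q^{1/2}\). Now \(T(\chi,\psi)\) is the product of the row \((\widehat P_i(\chi))_i\),
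the matrix \(H\) and the column \((\widehat Q_j(\psi))_j\). The row and the column have norm at
most \(q^{1/2}\|e\|\). Hence
\[
 \|T(\chi,\psi)\|\le q^{3/2}\|e\|^2.
\]
There are \(N^2-1\) such pairs of characters. By \eqref{eq:fourier},
\[
 q^2\|e\|^2\le(N^2-1)\,q^{3/2}\|e\|^2.
\]
Since \(q^{1/2}=N^2\), this forces \(e=0\).
\end{proof}

\begin{proposition}\label{prop:lower}
Let \(A\) be a \(C^*\)-algebra, and let \(N=2^s\) and \(q=N^4\) as above. Suppose that \(x'\ll x\)
in \(\Cu(A)\), and that \(x\le Ny_i\) and \(x\le Nz_i\) for \(i=1,\ldots,q\). Then there is
\(w\in\Cu(A)\) with
\[
 w\le\sum_iy_i,\qquad w\le\sum_iz_i,\qquad x'\le\infty w.
\]
\end{proposition}
\begin{proof}
We may replace \(A\) by \(A\otimes\K\), and index the two families by \(\F\). Choose
\(d,a_i,b_j\in A_+\) representing \(x,y_i,z_j\), respectively. Choose \(\varepsilon>0\) such that
\(e=(d-\varepsilon)_+\) satisfies \(x'\le[e]\).

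Since \(d\precsim a_i^{\oplus N}\) and \(d\precsim b_j^{\oplus N}\), and since \(\Gamma\) has \(N\)
elements, Remark~\ref{rem:facts}(3) gives \(r_{i,\alpha},t_{j,\beta}\in A\) with
\[
 \sum_{\alpha\in\Gamma}r_{i,\alpha}^*a_ir_{i,\alpha}=e
 =\sum_{\beta\in\Gamma}t_{j,\beta}^*b_jt_{j,\beta}.
\]
Put \(u_{i,\alpha}=a_i^{1/2}r_{i,\alpha}\) and \(v_{j,\beta}=b_j^{1/2}t_{j,\beta}\). Define
\(X\in M_q(A)\) by
\[
 X_{i,j}=u_{i,\sigma(ij)}\,v_{j,\tau(ij)}^*\qquad(i,j\in\F),
\]
and set \(w=[X^*X]=[XX^*]\).

Let \(a=\diag(a_i)\) and \(b=\diag(b_j)\). Then \(X=a^{1/2}Yb^{1/2}\) with \(Y\in M_q(A)\), so
\[
 XX^*\le\|Yb^{1/2}\|^2a,\qquad X^*X\le\|a^{1/2}Y\|^2b.
\]
Thus \(w\le\sum_iy_i\) and \(w\le\sum_jz_j\).

Let \(J\) be the ideal of \(A\) generated by the entries of \(X\). Put
\(P_{i,\alpha}=u_{i,\alpha}^*u_{i,\alpha}\) and \(Q_{j,\beta}=v_{j,\beta}^*v_{j,\beta}\). Then
\(\sum_\alpha P_{i,\alpha}=e=\sum_\beta Q_{j,\beta}\), and
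\[
 P_{i,\sigma(ij)}Q_{j,\tau(ij)}=u_{i,\sigma(ij)}^*\,X_{i,j}\,v_{j,\tau(ij)}\in J.
\]
Lemma~\ref{lem:character}, applied in \(A/J\), shows that \(e\in J\). The ideal of \(A\otimes\K\)
generated by \(X^*X\) is \(J\otimes\K\), so \(x'\le[e]\le\infty w\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let \(N\) be the least power of two with \(N\ge\max\{n,2\}\). Then \(N\le2n\), so
\(N^4\le16n^4\le q\). Apply Proposition~\ref{prop:lower} to the first \(N^4\) terms of each family.
\end{proof}

The next example shows that \(q\) must grow with \(n\) in Theorem~\ref{thm:B}, and that one cannot
in general take \(w=x\).

\begin{example}\label{ex:euler}
Let \(n\ge2\) and \(q\ge1\), and let \(A=C(\Omega)\) with \(\Omega=(\mathbb{CP}^{n-1})^q\). Let
\(L_i\) be the hyperplane bundle pulled back from the \(i\)-th factor, and let \(\xi_i\) be its Euler
class. Put \(y_i=[L_i]\) and \(x=z_i=[1]\); note that \(x\ll x\). The homogeneous coordinates give a
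nowhere vanishing section of \(L_i^{\oplus n}\), so \(x\le ny_i\).

The bundle \(L=\bigoplus_iL_i\) has Euler class \(\xi_1\cdots\xi_q\ne0\). Hence
\(x\nleq\sum_iy_i\), however large \(q\) is.

Suppose now that \(w=[c]\) satisfies the conclusion of Theorem~\ref{thm:B} with \(x'=x\). For small
\(\delta>0\), the element \((c-\delta)_+\) vanishes nowhere. Write \((c-\delta)_+=u^*u=v^*v\), where
\(u\) has range in \(L\) and \(v\) has range in the trivial bundle of rank \(q\). Then \(uv^*\) is a
nowhere vanishing section of \(\Hom(\mathbb C^q,L)\). The Euler class of this bundle is
\(\xi_1^q\cdots\xi_q^q\), so \(q\ge n\).
\end{example}

\section{Comparison in weakly purely infinite algebras}\label{sec:comparison}

The lower bound in Proposition~\ref{prop:lower} is represented by a matrix over \(A\). We therefore
need a version of \eqref{eq:pin} that is uniform over all matrix sizes. That weak pure infiniteness
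passes to the stabilization is due to Kirchberg and R{\o}rdam \cite[Section~4]{KR02}; we include the
argument to record the constant.

\begin{lemma}\label{lem:uniform}
Let \(A\) have property \textup{pi-}\(n\). If \(x,y\in\Cu(A)\) and \(x\le\infty y\), then
\(x\le n^2y\).
\end{lemma}
\begin{proof}
For \(c\in M_k(A)_+\), put \(\Delta(c)=\sum_jc_{jj}\in A_+\). With \(e_{jj}\) the diagonal scalar
matrix units, we have \([c_{jj}]=[c^{1/2}e_{jj}c^{1/2}]\) and \(\sum_jc^{1/2}e_{jj}c^{1/2}=c\).
Therefore \([c_{jj}]\le[c]\le\sum_l[c_{ll}]\) for each \(j\), and so
\begin{equation}\label{eq:diagonal}
 [c]\le k[\Delta(c)],\qquad[\Delta(c)]\le k[c].
\end{equation}

Let \(x'\ll x\). By Remark~\ref{rem:facts}(1), there are \(k\ge1\), \(c\in M_k(A)_+\) and
\(\delta>0\) with \([c]\le y\) and \(x'\le\infty[(c-\delta)_+]\). By \eqref{eq:diagonal} and
\eqref{eq:pin}, we have \([c]\le n[\Delta(c)]\). Remark~\ref{rem:facts}(3) then gives
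\(z\in M_{n,k}(A)\) with \(z^*z=(c-\delta)_+\). The element \(c_1=zz^*\) lies in \(M_n(A)_+\), and
\([c_1]=[(c-\delta)_+]\le y\). Applying \eqref{eq:diagonal} to \(c_1\), and \eqref{eq:pin} to
\(\Delta(c_1)\), we obtain
\[
 x'\le\infty[c_1]\le\infty[\Delta(c_1)]=n[\Delta(c_1)]\le n^2[c_1]\le n^2y.
\]
Taking the supremum over \(x'\ll x\) completes the proof.
\end{proof}

Given \(n\ge1\), let \(s\ge1\) be the least integer with \(2^s\ge n^2\), and put
\begin{equation}\label{eq:constants}
 N=2^s,\qquad q=N^4,\qquad M(n)=(2q)^s=2^{s(4s+1)}.
\end{equation}
Lemma~\ref{lem:uniform} allows us to apply Proposition~\ref{prop:lower} to its own output with the
same value of \(N\). Each application doubles the multiplicity of the lower bound.

\begin{proposition}\label{prop:iterate}
Let \(A\) have property \textup{pi-}\(n\), and let \(k\ge0\). Suppose that \(x'\ll x\) in \(\Cu(A)\)
and that \(x\le\infty y_i\) for \(i=1,\ldots,(2q)^k\). Then there is \(w\in\Cu(A)\) with
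\[
 2^kw\le\sum_iy_i,\qquad x'\le\infty w.
\]
\end{proposition}
\begin{proof}
We argue by induction on \(k\). For \(k=0\), take \(w=y_1\).

Assume the assertion for \(k\), and suppose that \((2q)^{k+1}\) elements \(y_i\) are given. Choose
\(x''\) with \(x'\ll x''\ll x\), and divide the indices into sets \(G_1,\ldots,G_{2q}\) of size
\((2q)^k\). The induction hypothesis, applied to \(x''\ll x\), gives \(w_1,\ldots,w_{2q}\) with
\[
 2^kw_l\le\sum_{i\in G_l}y_i,\qquad x''\le\infty w_l\qquad(1\le l\le2q).
\]
By Lemma~\ref{lem:uniform}, we have \(x''\le Nw_l\) for every \(l\). Apply
Proposition~\ref{prop:lower} to \(x'\ll x''\) and to the families \((w_1,\ldots,w_q)\) and
\((w_{q+1},\ldots,w_{2q})\). We obtain \(w\) with \(x'\le\infty w\) and
\[
 2w\le(w_1+\cdots+w_q)+(w_{q+1}+\cdots+w_{2q}).
\]
Multiplying by \(2^k\) gives \(2^{k+1}w\le\sum_iy_i\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
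Suppose that \(A\) has property pi-\(n\), and let \(M=M(n)\) be as in \eqref{eq:constants}. Let
\(x\le\infty y_i\) for \(i=1,\ldots,M\), and let \(x'\ll x\). Proposition~\ref{prop:iterate} with
\(k=s\) gives \(w\) such that \(Nw\le\sum_iy_i\) and \(x'\le\infty w\). By Lemma~\ref{lem:uniform},
\[
 x'\le Nw\le y_1+\cdots+y_M.
\]
Since \(x'\ll x\) was arbitrary, \(x\le y_1+\cdots+y_M\). This proves the second assertion.

As \(x<_sy\) implies \(x\le\infty y\), it follows that \(A\) has \((M-1)\)-comparison. Moreover,
Lemma~\ref{lem:uniform} gives \(2Ny\le Ny\) for all \(y\in\Cu(A)\). Hence no functional takes a
finite nonzero value, and \(A\) is traceless.

Conversely, suppose that \(A\) is traceless and has \(m\)-comparison. Let \(a\in A_+\), and put
\(y=[a]\) and \(x=2(m+1)y\). No functional takes the value \(1\) at \(y\). By
Proposition~\ref{prop:functionals}, every \(x'\ll x\) satisfies \(x'<_sy\), and therefore
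\(x'\le(m+1)y\). Thus \(2(m+1)[a]\le(m+1)[a]\), and \(A\) has property pi-\((m+1)\).
\end{proof}

\begin{remark}\label{rem:zero}
The last paragraph with \(m=0\), together with Lemma~\ref{lem:uniform} for \(n=1\), shows that \(A\)
is purely infinite if and only if it is traceless and has \(0\)-comparison. By Theorem~\ref{thm:A},
the open part of \cite[Question~9.5]{KR02} is therefore equivalent to the assertion that
\(m\)-comparison implies \(0\)-comparison for traceless \(C^*\)-algebras. A reduction of this kind was
proved by Antoine, Perera, Thiel and Vilalta \cite{APTV} under an additional divisibility hypothesis.
We do not know whether that hypothesis can be dropped here.
\end{remark}

\section{Spectral values and pure infiniteness}\label{sec:spectral}

The following lemma holds in every \(C^*\)-algebra. The spectral values in its hypothesis may depend
on the representation, so functional calculus alone does not produce the required elements.

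\begin{lemma}\label{lem:spectral}
Let \(A\) be a \(C^*\)-algebra, let \(K\subseteq\widehat A\) be compact, let \(h\in A_+\), and let
\(M\ge1\). Suppose that \(\pi(h)\) has at least \(M\) nonzero spectral values for every \(\pi\in K\).
Then \(\Her(h)\) contains \(M\) pairwise orthogonal positive elements, none of which vanishes at a
point of \(K\).
\end{lemma}
\begin{proof}
For an open set \(V\subseteq(0,\infty)\), the set of \(\pi\) such that \(\spec(\pi(h))\) meets \(V\) is
open. By compactness, there is \(\eta>0\) such that, for each \(\pi\in K\), the spectrum of \(\pi(h)\)
contains points
\[
 \mu_1>\cdots>\mu_M>0,\qquad \mu_k-\mu_{k+1}>\eta\quad(1\le k<M).
\]
Let \(E_\pi\) be the spectral measure of \(\pi(h)\). Put \(c_0(\pi)=\infty\), and define recursively
\[
 S_k(\pi)=\spec(\pi(h))\cap(0,c_k(\pi)),\qquad
 c_{k+1}(\pi)=\sup S_k(\pi)-\eta,
\]
where \(\sup\varnothing=0\). The projections
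\[
 p_k(\pi)=E_\pi\bigl((0,c_k(\pi))\bigr)
\]
decrease with \(k\). For \(\pi\in K\) and \(0\le k<M\), induction gives \(\mu_{k+1}\in S_k(\pi)\). In
particular, \(S_k(\pi)\) is nonempty, so it has a point greater than \(c_{k+1}(\pi)\). Hence
\begin{equation}\label{eq:strict}
 p_k(\pi)\ne p_{k+1}(\pi)\qquad(\pi\in K,\ 0\le k<M).
\end{equation}

We claim that there are sets \(D_k\subseteq\Her(h)_+\) such that, for every irreducible representation
\(\pi\), the ranges of the operators in \(\pi(D_k)\) span a dense subspace of the range of \(p_k(\pi)\).
Take \(D_0=\{h\}\). Given \(D_k\) and \(t>\eta\), let \(I_t\) be the ideal generated by \((h-t)_+D_k\).
Then
\[
 \pi(I_t)\ne0\quad\Longleftrightarrow\quad\pi((h-t)_+)\,p_k(\pi)\ne0
 \quad\Longleftrightarrow\quad t<\sup S_k(\pi).
\]
Put \(f_t(\lambda)=\lambda(t-\eta-\lambda)_+\), and set
\[
 D_{k+1}=\{f_t(h)\,d\,f_t(h):t>\eta,\ d\in(I_t)_+\}.
\]
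If \(\pi(I_t)\ne0\), then \(I_t\) acts nondegenerately under \(\pi\), so the elements of \(D_{k+1}\) with
parameter \(t\) have joint range projection \(E_\pi((0,t-\eta))\). If \(\pi(I_t)=0\), they vanish
under \(\pi\). Taking the supremum over \(t\) gives \(p_{k+1}(\pi)\), which proves the claim.

We now construct, for \(k=M,M-1,\ldots,0\), a family of \(M-k\) pairwise orthogonal elements of
\(\Her(h)_+\) whose images under each \(\pi\in K\) are nonzero and supported under \(p_k(\pi)\). For
\(k=M\), the family is empty.

Let \(k<M\), and let \(b_{k+1},\ldots,b_{M-1}\) be the family constructed for \(k+1\). By compactness and
lower semicontinuity, there is \(\gamma>0\) with \(\|\pi(b_i)\|>\gamma\) for all \(i\) and all
\(\pi\in K\). Put \(b=\sum_ib_i\), and let \(g=(\gamma-b)_+\), computed in the unitization.

Fix \(\pi\in K\). By \eqref{eq:strict}, there is a unit vector \(\xi\) in the range of
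\(p_k(\pi)-p_{k+1}(\pi)\). Then \(\pi(b)\xi=0\), so \(\pi(g)\xi=\gamma\xi\). By the claim, some
\(d\in D_k\) satisfies \(\langle\pi(d)\xi,\xi\rangle>0\). Thus \(\pi(gdg)\ne0\). Since \(K\) is compact, a
finite sum \(b_k\in\Her(h)_+\) of such elements \(gdg\) vanishes at no point of \(K\).

For \(\pi\in K\), the operator \(\pi(b)\) is supported under \(p_k(\pi)\), so \(\pi(g)\) commutes with
\(p_k(\pi)\). Hence \(\pi(b_k)\) is supported under \(p_k(\pi)\). Finally, \(g\) is orthogonal to
\((b-\gamma)_+=\sum_{i>k}(b_i-\gamma)_+\). Therefore
\[
 b_k,\ (b_{k+1}-\gamma)_+,\ \ldots,\ (b_{M-1}-\gamma)_+
\]
is the required family for \(k\). The case \(k=0\) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put \(M=M(n)\), and for \(\varepsilon>0\) put
\(K_\varepsilon=\{\pi\in\widehat A:\|\pi(a)\|\ge\varepsilon\}\).

Assume (i), and fix \(\varepsilon>0\). Since \(M[a]\le[a]\), Remark~\ref{rem:facts}(3) gives
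\(z_1,\ldots,z_M\in a^{1/2}A\) with
\begin{equation}\label{eq:copies}
 z_i^*z_j=\delta_{i,j}\,(a-\varepsilon/2)_+.
\end{equation}
The elements \(z_iz_i^*\in\Her(a)\) are pairwise orthogonal, and \(\|\pi(z_iz_i^*)\|\ge\varepsilon/2\)
for \(\pi\in K_\varepsilon\). Let \(f(\lambda)=\min\{1,2\lambda/\varepsilon\}\), and put
\(h=\sum_{i=1}^Mi\,f(z_iz_i^*)\). For \(\pi\in K_\varepsilon\), the spectrum of \(\pi(h)\) contains
\(1,\ldots,M\). This proves (ii).

Assume (ii), and fix \(\varepsilon>0\). Lemma~\ref{lem:spectral} gives pairwise orthogonal elements
\(b_1,\ldots,b_M\in\Her(a)_+\) that vanish nowhere on \(K_\varepsilon\). Every irreducible representation
that annihilates \(b_i\) thus annihilates \((a-\varepsilon)_+\). Hence \((a-\varepsilon)_+\in\Id(b_i)\),
which is (iii).

Assume (iii). Given \(\varepsilon>0\), let \(b_1,\ldots,b_M\) be the corresponding elements. Then
\(2[(a-\varepsilon)_+]\le\infty[b_i]\) for every \(i\). By Theorem~\ref{thm:A} and orthogonality,
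\[
 2[(a-\varepsilon)_+]\le[b_1]+\cdots+[b_M]=[b_1+\cdots+b_M]\le[a].
\]
Letting \(\varepsilon\to0\) gives \(2[a]\le[a]\).
\end{proof}

\begin{corollary}
Let \(A\) be a unital \(C^*\)-algebra with property \textup{pi-}\(n\). Then the unit is properly infinite
if and only if some self-adjoint element of \(A\) has at least \(M(n)\) spectral values in every
irreducible representation.
\end{corollary}
\begin{proof}
Adding a scalar makes a self-adjoint element positive and invertible. Apply Theorem~\ref{thm:C} to
\(a=1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let \(A\) have property pi-\(n\). Suppose first that \(A\) is purely infinite, and let \(a\in A_+\) and
\(\varepsilon>0\). Since \(2[a]\le[a]\), there are \(z_1,z_2\in a^{1/2}A\) satisfying \eqref{eq:copies}.
The element \(r=z_1z_2^*\in\Her(a)\) has square zero, and \(z_1^*rz_2=(a-\varepsilon/2)_+^2\). Hence
\((a-\varepsilon)_+\in\Id(r^*r)\), and \(A\) has the Global Glimm Property.

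Every \(C^*\)-algebra with the Global Glimm Property has an abundance of soft elements \cite{TV24}.

Finally, suppose that \(A\) has an abundance of soft elements. Let \(a\in A_+\) and \(\varepsilon>0\), and
choose a soft \(h\in\Her(a)_+\) with \((a-\varepsilon/2)_+\in\Id(h)\). If \(\pi\) is irreducible and
\(\|\pi(a)\|\ge\varepsilon\), then \(\pi(h)\ne0\). If \(\pi(h)\) had finite spectrum, its support projection
would be a unit for the nonzero quotient \(\pi(\Her(h))\), contrary to softness. Thus \(\pi(h)\) has
infinitely many nonzero spectral values. By Theorem~\ref{thm:C}, the element \(a\) is properly infinite.
Hence \(A\) is purely infinite.
\end{proof}

\section*{AI statement}
This paper was written by an AI system. It has not been refereed or formally verified.

\end{document}
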